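\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\defin}[1]{\emph{#1}}
\DeclareMathOperator{\credit}{cr}
\DeclareMathOperator{\debit}{db}

\title{\MakeUppercase{Smaller Connected Dominating Sets in Triangulations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every planar triangulation with $n\ge4$ vertices has a connected dominating set of size at most $(3n-4)/7$, and hence a spanning tree with at least $(4n+4)/7$ leaves. The best previous upper bound was $10n/21$, due to Bose, Dujmovi\'c, Houdrouge, Morin and Odak, and some triangulations require $7n/18-O(1)$ vertices. The proof modifies the three trees of a Schnyder wood and uses discharging to show that one of the resulting sets is small. It also improves the known bounds for triangulations of surfaces, for one-bend free sets, and for induced outerplane subgraphs.
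\end{abstract}

{\small\noindent\textbf{Keywords.} connected domination, triangulations, Schnyder woods, spanning trees, graph drawing\par}

\section{Introduction}

A \defin{connected dominating set} of a graph $G$ is a set $Y\subseteq V(G)$ such that $G[Y]$ is connected and every vertex outside $Y$ has a neighbour in $Y$. Given such a set, one can extend a spanning tree of $G[Y]$ to a spanning tree of $G$ in which all other vertices are leaves. Conversely, the non-leaves of a spanning tree on at least three vertices form a connected dominating set. Small connected dominating sets and spanning trees with many leaves are therefore the same problem.

We study this problem in \defin{triangulations}, the simple plane graphs in which every face is bounded by a triangle. Without the connectivity requirement, Matheson and Tarjan \cite{MT} showed that $n/3$ vertices suffice to dominate an $n$-vertex triangulation. Christiansen, Rotenberg and Rutschmann \cite{CRR} reduced this to $2n/7$ for $n>10$. For connected domination, an upper bound of $n/2-1$ follows from a 1990 theorem of Albertson, Berman, Hutchinson and Thomassen \cite{ABHT}. Bose, Dujmovi\'c, Houdrouge, Morin and Odak \cite{BDHMO} were the first to improve the constant, obtaining $10n/21\approx0.4762n$ by a greedy peeling algorithm. To our knowledge this has remained the best bound; see also \cite{DF}. Our main result is the following.

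\begin{thm}\label{main}
For every $n\ge4$, every $n$-vertex triangulation $G$ has a connected dominating set of size at most $(3n-4)/7<0.4286n$ that contains a vertex of the outer face. In particular, $G$ has a spanning tree with at least $(4n+4)/7$ leaves.
\end{thm}

The octahedron attains this bound. For large $n$, Bradshaw, Masa\v{r}\'ik, Novotn\'a and Stacho \cite{BMNS} asked whether $n/3$ vertices always suffice. Enami, Matsumoto and Yashima \cite{EMY} answered this with triangulations that need $7n/18-2/3$ vertices, and they expect the constant $7/18$ to be optimal. We do not settle that question. Theorem~\ref{main} reduces the gap between the two constants from $11/126$ to $5/126$.

\subsection{Outline}

\paragraph{Overview of the Approach.}
A Schnyder wood partitions the inner edges of a triangulation into three directed trees. The non-leaves of these trees form three connected dominating sets $X_0,X_1,X_2$. Bonichon, Le Sa\"ec and Mosbah \cite{BLM} showed that their total size is $n-1+\Delta$, where $\Delta$ is the number of faces bounded by directed cycles. Zhang and He \cite{ZH} used Schnyder woods to find spanning trees with at least $(n+1)/2$ leaves. The idea of taking the smallest of three dominating sets appears in \cite{MT} and in the last step of the algorithm in \cite{BDHMO}.

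The identity of \cite{BLM} already gives a bound of $3n/7$ when $\Delta\le 2n/7$. What is new here is a way to shrink the sets $X_i$ when there are more directed faces. A vertex can be deleted from $X_i$ if its children can be attached elsewhere, and we give three ways to make many such deletions at once:
\begin{enumerate}[label=(\arabic*),nosep]
\item exchange vertices of $X_i$ for vertices of $X_{i+1}$, following a random $2$-colouring of an auxiliary forest;
\item delete certain vertices that the first method cannot handle fully; and
\item delete half of a family of vertices that are individually redundant.
\end{enumerate}
We average the three results with weights $4$, $1$ and $2$, sum over $i$, and bound the total by discharging.

\paragraph{Paper Organization.}
Section~\ref{strategy} recalls Schnyder woods and derives the simple bound $(n-1+\Delta)/3$. Section~\ref{proof} proves Theorem~\ref{main}. Sections~\ref{surfaces} and~\ref{drawing} give consequences for surfaces and for graph drawing, and Section~\ref{conclusions} discusses what remains open.

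\section{The General Strategy}\label{strategy}

Fix a triangulation $G$ with $n\ge4$ vertices, and let $r_0,r_1,r_2$ be its outer vertices in clockwise order. Vertices and edges not on the outer face are \defin{inner}, as are the bounded faces. Let $\gamma$ be the minimum size of a connected dominating set of $G$ that contains an outer vertex.

A \defin{Schnyder wood} of $G$ gives each inner edge a direction and a colour in $\mathbb Z_3=\{0,1,2\}$ so that:
\begin{enumerate}[label=(S\arabic*),nosep]
\item every inner edge incident to $r_i$ is directed towards $r_i$ and has colour $i$; and
\item\label{S2} in clockwise order, the edges at each inner vertex are: one outgoing edge of colour $0$, any number of incoming edges of colour $2$, one outgoing edge of colour $1$, any number of incoming edges of colour $0$, one outgoing edge of colour $2$, and any number of incoming edges of colour $1$.
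\end{enumerate}
Let $T_i$ be the digraph formed by the edges of colour $i$, and let $T_i^{-1}$ be its reverse. We use two standard facts. The first is due to Schnyder \cite{S89,S90} (see also \cite{F01}). The second is due to Ossona de Mendez \cite{OdM} and Brehm \cite{Brehm} (see also \cite{F04}).

\begin{thm}\label{schnyder}
\leavevmode
\begin{enumerate}[label=\rm(\alph*),nosep]
\item In every Schnyder wood, $T_i\cup T_{i+1}^{-1}\cup T_{i+2}^{-1}$ is acyclic for each $i$. Hence so is its reverse, $T_i^{-1}\cup T_{i+1}\cup T_{i+2}$.
\item Every triangulation has a Schnyder wood with no counterclockwise directed cycle.
\end{enumerate}
\end{thm}

From now on we fix a Schnyder wood as in Theorem~\ref{schnyder}(b). For an inner vertex $x$, let $p_i(x)$ be the head of its outgoing edge of colour $i$. We call $x$ an \defin{$i$-child} of $p_i(x)$. Define
\[
X_i:=\{v\in V(G): v\text{ has an $i$-child}\},\qquad K(v):=\{i:v\in X_i\},\qquad N:=|X_0|+|X_1|+|X_2|.
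\]
Note that $K(r_i)=\{i\}$. \emph{Definitions, statements and rules that are given for particular colours also apply after any cyclic shift of the colours.}

A vertex $y$ \defin{$0$-covers} an inner vertex $x$ if $y=p_0(x)$, or $y=p_1(x)$, or $y$ is a $2$-child of $x$. A set $Y$ is a \defin{$0$-cover} if each inner vertex is $0$-covered by some vertex of $Y$. For example, $X_0$ is a $0$-cover.

\begin{lem}\label{cover}
Every $0$-cover $Y$ is a connected dominating set that contains an outer vertex. Hence $\gamma\le|Y|$.
\end{lem}
\begin{proof}
Every inner vertex has an out-neighbour in $Y$ in the acyclic digraph $T_0\cup T_1\cup T_2^{-1}$. By repeatedly moving to such an out-neighbour, we obtain a path from any inner vertex $x$ to an outer vertex in which all vertices after $x$ belong to $Y$. The lemma follows because the outer vertices are pairwise adjacent.
\end{proof}

\subsection{Fans}

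For $v\in X_0$, the \defin{fan} $[v,0]$ is the list $x_1,\dots,x_t$ of $0$-children of $v$ in clockwise order around $v$. The list starts just after the edge $vp_1(v)$, or just after $r_0r_1$ if $v=r_0$. We call $x_1,\dots,x_t$ the \defin{children} of the fan, and we say that the fan has colour $0$. There are $N$ fans in all, and each inner vertex is a child of one fan of each colour.

A child $x$ of $[v,0]$ is \defin{right-marked} in this fan if $2\in K(x)$, and \defin{left-marked} if $1\in K(x)$. It is a \defin{peak} if it is both. The fan is \defin{cyclic} if its first child is right-marked. See Figure~\ref{fanfig}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth,vx/.style={circle,draw,inner sep=1pt,minimum size=6mm},lb/.style={fill=white,inner sep=1pt,font=\scriptsize}]
\node[vx] (v) at (0,2) {$v$};
\node[vx] (w) at (4.4,1.3) {$w$};
\node[vx] (a) at (2.7,0) {$x_1$};
\node[vx] (b) at (0.9,0) {$x_2$};
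\node[vx] (c) at (-0.9,0) {$x_3$};
\node[vx] (d) at (-2.7,0) {$x_4$};
\draw[->] (a) -- node[lb] {0} (v);
\draw[->] (b) -- node[lb] {0} (v);
\draw[->] (c) -- node[lb] {0} (v);
\draw[->] (d) -- node[lb] {0} (v);
\draw[->] (v) -- node[lb] {1} (w);
\draw[->] (w) -- node[lb] {2} (a);
\draw[->] (a) -- node[lb] {2} (b);
\draw[->] (c) -- node[lb] {1} (b);
\draw[->] (c) -- node[lb] {2} (d);
\end{tikzpicture}
\caption{A cyclic fan $[v,0]$, with $w=p_1(v)$. The children $x_1$, $x_2$ and $x_4$ are right-marked, and $x_2$ is a peak.}
\label{fanfig}
\end{figure}

\begin{lem}\label{fan}
Let $x_1,\dots,x_t$ be the children of $[v,0]$.
\begin{enumerate}[label=\rm(\alph*),nosep]
\item If $j<t$ and $x_j$ is not left-marked, then $x_j$ is the first child of $[x_{j+1},2]$. In particular, $x_{j+1}$ is right-marked.
\item If $j<t$ and $x_j$ is left-marked, then $x_{j+1}$ is a $1$-child of $x_j$ and is not right-marked.
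\item If $j<t$ and $K(x_j)=\{2\}$, then $p_1(x_j)$ $0$-covers $x_{j+1}$.
\item If the fan is cyclic, then $v$ is an inner vertex, $p_1(v)$ is a $2$-child of $x_1$, and $x_1\to v\to p_1(v)\to x_1$ bounds a face.
\end{enumerate}
\end{lem}
\begin{proof}
All orders in this proof are clockwise. The edge $x_jx_{j+1}$ immediately precedes $x_jv$ around $x_j$. By \ref{S2}, it enters $x_j$ with colour $1$ if $1\in K(x_j)$, and otherwise leaves $x_j$ with colour $2$. The same edge immediately follows $x_{j+1}v$ around $x_{j+1}$. So it is the first incoming edge of colour $2$ at $x_{j+1}$ if $2\in K(x_{j+1})$, and otherwise leaves $x_{j+1}$ with colour $1$. This proves (a) and (b).

For (c), let $c:=p_1(x_j)$. By (a), $x_{j+1}=p_2(x_j)$. Since $0\notin K(x_j)$, the vertices $x_j,c,x_{j+1}$ bound a face. Around $x_{j+1}$, the edge to $c$ immediately follows an incoming edge of colour $2$. By \ref{S2}, either $c$ is a $2$-child of $x_{j+1}$ or $c=p_1(x_{j+1})$.

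For (d), let $w$ be the neighbour of $v$ that immediately precedes $x_1$. Around $x_1$, the edge $x_1w$ immediately follows $x_1v$. Since $2\in K(x_1)$, the vertex $w$ is a $2$-child of $x_1$. Thus $w\ne r_1$, so $v\neq r_0$ and $w=p_1(v)$.
\end{proof}

Part (a) has the following immediate consequence.

\begin{obs}\label{firstpeak}
Suppose that a fan has a left-marked child, and that the fan is cyclic or its first child is not left-marked. Then its first left-marked child is a peak.
\end{obs}

Let $\Delta$ be the number of faces bounded by directed cycles. All these cycles are clockwise. At each vertex of such a face, the incoming edge of the face therefore immediately follows the outgoing edge. By \ref{S2}, the face has the form $u\to v\to w\to u$ with edge colours $0,1,2$, and $[v,0]$, $[w,1]$, $[u,2]$ are cyclic fans with first children $u$, $v$, $w$, respectively. By Lemma~\ref{fan}(d), every cyclic fan arises in this way. Hence there are exactly $3\Delta$ cyclic fans. We call $[u,2]$ the \defin{predecessor} of $[v,0]$, and $[v,0]$ the \defin{successor} of $[u,2]$.

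\begin{lem}\label{degree3}
Let $x$ be a vertex with $K(x)=\emptyset$.
\begin{enumerate}[label=\rm(\alph*),nosep]
\item If $x$ is a child of a fan but not its first child, then $x$ immediately follows a left-marked child.
\item The vertex $x$ is the first child of at least one fan.
\item If $x$ is the first child of exactly one fan, then it is the only child of that fan.
\end{enumerate}
\end{lem}
\begin{proof}
The vertex $x$ is never marked, so (a) and (c) follow from Lemma~\ref{fan}(a). Suppose that $x$ is not the first child of $[p_i(x),i]$. By (a) and Lemma~\ref{fan}(b), the preceding child is $p_{i+1}(x)$, so $p_{i+1}(x)\to p_i(x)$ is an edge. If this holds for all $i$, then the three neighbours of $x$ form a counterclockwise directed cycle, a contradiction.
\end{proof}

\subsection{A Simple Bound}

We include the short proof of the following identity.

\begin{lem}[Bonichon, Le Sa\"ec and Mosbah \cite{BLM}]\label{count}
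$N=n-1+\Delta$.
\end{lem}
\begin{proof}
There are $2n-8$ inner faces that contain no outer edge. Each of them is either a directed cycle or has a unique vertex at which both of its edges are incoming. In the latter case, those two edges come from consecutive children of a fan, and every pair of consecutive children arises from one such face. The $N$ fans have $3n-9$ children in total, so there are $3n-9-N$ such pairs. Thus $2n-8=\Delta+3n-9-N$.
\end{proof}

Lemmas~\ref{cover} and~\ref{count} give $\gamma\le(n-1+\Delta)/3$. The next section shows how to compensate for a large value of $\Delta$.

\section{A Better Bound: Proof of Theorem~\ref{main}}\label{proof}

We first identify the vertices that we will try to delete from $X_0$. We then express the savings as credits and debits attached to fans, and finally bound their sum.

\subsection{Loose Fans}

A fan is \defin{smooth} if it is cyclic and has no left-marked child. By Lemma~\ref{fan}(a), the children $x_1,\dots,x_t$ of a smooth fan $[v,0]$ satisfy
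\begin{equation}\label{smooth}
K(x_j)\in\bigl\{\{2\},\{0,2\}\bigr\}\ \text{ for all $j$},\qquad p_2(x_j)=x_{j+1}\ \text{ for all $j<t$}.
\end{equation}
A fan is \defin{pendant} if it has just one child $x$, this child has $K(x)=\emptyset$, and $x$ is not the first child of any other fan. A fan is \defin{loose} if it is smooth or pendant. We will only delete $v$ from $X_0$ when $[v,0]$ is loose.

A smooth fan $[v,0]$ is \defin{safe} if its first child has a $2$-child $y\in X_0$ such that $[y,0]$ is not loose. The \defin{needy} children of a loose fan $F$ are all of its children, except that the first child of a safe fan is not needy. Let $\nu(F)$ be the number of needy children.

Let $F=[v,0]$ be a loose fan with $\nu(F)\in\{1,2\}$, and let $u$ be its first needy child. The \defin{target} of $F$ is the vertex $c:=p_1(u)$. If $\nu(F)=2$ and $K(u)=\{0,2\}$, then $F$ is \defin{delicate} and $u$ is its \defin{helper}.

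\begin{obs}\label{rehang}
Let $F=[v,0]$ be a loose fan with $\nu(F)\le2$. Suppose that $Y$ contains the target and the helper of $F$, whenever these are defined, and every $y\in X_0$ for which $[y,0]$ is not loose. Then every child of $F$ is $0$-covered by a vertex of $Y$.
\end{obs}
\begin{proof}
A child that is not needy is $0$-covered by the vertex $y$ in the definition of a safe fan. The first needy child $u$ is $0$-covered by the target. A second needy child is $0$-covered by the target if $K(u)=\{2\}$, by Lemma~\ref{fan}(c). Otherwise it is $0$-covered by the helper $u$, by \eqref{smooth}.
\end{proof}

A loose fan $[v,0]$ with one or two needy children is \defin{active} unless it is delicate and its helper $u$ and target $c$ satisfy one of the following:
\begin{itemize}[nosep]
\item $[u,0]$ is pendant, in which case we call $[v,0]$ \defin{blocked};
\item $c\in X_0$ and both $[u,0]$ and $[c,0]$ are active, in which case we call $[v,0]$ \defin{stuck}.
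\end{itemize}
This recursive definition is well founded, because $v,u,c$ is a directed path in the acyclic digraph $T_0^{-1}\cup T_1$.

A fan $[c,1]$ is \defin{claimed} if $c\notin X_0$ and $c$ is the target of at least one active fan of colour $0$. These active fans are its \defin{claimants}.

\begin{obs}\label{claimed}
Every claimed fan has a left-marked child.
\end{obs}
\begin{proof}
Let $u$ be the first needy child of a claimant of $[c,1]$, so $u$ is also a child of $[c,1]$. If the claimant is smooth, then $2\in K(u)$, so $u$ is left-marked in $[c,1]$. If the claimant is pendant, then $u$ is not the first child of $[c,1]$, and Lemma~\ref{degree3}(a) applies.
\end{proof}

Finally, a smooth fan $[v,0]$ is \defin{redundant} if each of its children has a $2$-child in $X_0$.

\subsection{Three Ways to Shrink a Cover}

The \defin{basic credit} of a fan $F$ is
\[
\begin{cases}
3&\text{if $F$ is loose and $\nu(F)=0$,}\\
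2&\text{if $F$ is active and not delicate,}\\
1&\text{if $F$ is active and delicate, or if $F$ is stuck,}\\
0&\text{otherwise.}
\end{cases}
\]
The \defin{credit} $\credit(F)$ is the basic credit, plus $1$ if $F$ is redundant. The \defin{debit} $\debit(F)$ is $0$ if $F$ is not claimed, $1$ if $F$ has exactly one claimant and this claimant is delicate, and $2$ otherwise.

\begin{lem}\label{savings}
$\displaystyle 7\gamma\le 7|X_0|-\sum_{v\in X_0}\credit([v,0])+\sum_{c\in X_1}\debit([c,1])$.
\end{lem}
\begin{proof}
Among the fans of colour $0$, let $z$ be the number that are loose with no needy child, $a$ the number that are active and not delicate, $d$ the number that are active and delicate, $s$ the number that are stuck, and $q$ the number that are redundant. Their credits sum to $3z+2a+d+s+q$. Let $D$ be the sum of the debits of the fans of colour $1$. We construct three $0$-covers. In each case, only the children of deleted vertices need to be checked.

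\medskip\noindent\emph{The first cover.}
Form a digraph $A$ on $V(G)$ with an arc from $v$ to the target of $[v,0]$ for each active fan $[v,0]$. Each arc corresponds to a directed path in $T_0^{-1}\cup T_1$, so $A$ is acyclic. Its out-degrees are at most $1$, so it is a forest in which each tree is directed towards a root.

We claim that if $[v,0]$ is active and delicate, with helper $u$ and target $c$, then $u$ and $v$ lie in different trees of $A$. Suppose first that $[u,0]$ is not active. No arc enters $u$, because $1\notin K(u)$, so $u$ is isolated in $A$ and the claim holds.

Suppose now that $[u,0]$ is active. Since $[v,0]$ is not blocked, $[u,0]$ is smooth. Since $[v,0]$ is not stuck, $c$ is the root of the tree that contains $v$. By Lemma~\ref{fan}(d), the vertex $c=p_1(u)$ is a $2$-child of the first child of $[u,0]$. By \eqref{smooth}, $T_2$ therefore contains a directed path from $c$ to the first needy child of $[u,0]$. An edge of $T_1$ leads from that child to the target of $[u,0]$. If $u$ were in the tree of $c$, we could continue from this target to $c$ within $T_0^{-1}\cup T_1$. This would give a directed cycle in $T_0^{-1}\cup T_1\cup T_2$, contrary to Theorem~\ref{schnyder}(a). The claim follows.

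Each tree of $A$ has two labellings of its vertices with \emph{on} and \emph{off} in which adjacent vertices get different labels. Choose one of them uniformly at random, independently for each tree. Delete from $X_0$ every vertex $v$ that is off and for which $[v,0]$ is
\begin{itemize}[nosep]
\item loose with no needy child, or
\item active and not delicate, or
\item active and delicate, with a helper that is on.
\end{itemize}
Then add the target of $[v,0]$ for each deleted $v$ for which it is defined. Call the resulting set $Y_1$. The targets and helpers of the deleted vertices are on, so they belong to $Y_1$. By Observation~\ref{rehang}, $Y_1$ is a $0$-cover.

Vertices of the first two kinds are deleted with probability $1/2$. By the claim, those of the third kind are deleted with probability $1/4$. A vertex $c\notin X_0$ is added only if $[c,1]$ is claimed and $c$ is on. If $[c,1]$ has a single claimant and this claimant is delicate, then $c$ is added with probability $1/4$. In all cases $c$ is added with probability at most $\debit([c,1])/4$. Hence
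\begin{equation}\label{first}
4\gamma\le 4\,\mathbb E|Y_1|\le4|X_0|-2z-2a-d+D.
\end{equation}

\noindent\emph{The second cover.}
Obtain $Y_2$ from $X_0$ by deleting each $v$ for which $[v,0]$ is stuck, or is loose with no needy child. The target and the helper of a stuck fan belong to $X_0$ and have active fans of colour $0$, so they are not deleted. By Observation~\ref{rehang}, $Y_2$ is a $0$-cover, and so
\begin{equation}\label{second}
\gamma\le|X_0|-z-s.
\end{equation}

\noindent\emph{The third cover.}
For each redundant fan $[v,0]$ and each of its children $x$, choose a $2$-child $y\in X_0$ of $x$ and draw an arc from $v$ to $y$. Each arc corresponds to a directed path in $T_0^{-1}\cup T_2^{-1}$, so the resulting digraph is acyclic. Its in-degrees are at most $1$, because $y$ determines $x=p_2(y)$ and $v=p_0(x)$. It is therefore a forest. So we can choose at least $q/2$ vertices $v$ with $[v,0]$ redundant, no two of which are joined by an arc. Deleting them from $X_0$ leaves a $0$-cover $Y_3$, and so
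\begin{equation}\label{third}
2\gamma\le2|X_0|-q.
\end{equation}
The lemma is the sum of \eqref{first}, \eqref{second} and \eqref{third}.
\end{proof}

\subsection{Discharging}

Let $S:=\sum_F(\credit(F)-\debit(F))$, where the sum is over all fans of all three colours.

\begin{lem}\label{discharging}
$S\ge 7N-9n+12$.
\end{lem}
\begin{proof}
Give each vertex $x$ the charge $3(|K(x)|-1)$. Give each fan $F$ the charge $\credit(F)-\debit(F)-2$ if it is cyclic, and $\credit(F)-\debit(F)+2$ otherwise. By Lemma~\ref{count}, the total charge is
\[
3(N-n)+S-6\Delta+2(N-3\Delta)=S+9n-7N-12.
\]
It suffices to show that every vertex and every fan has nonnegative charge after the following transfers.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Each peak of a fan gives $2$ to that fan.
\item\label{R2} A vertex $x$ with $K(x)=\{0,2\}$ gives $1$ to $[p_0(x),0]$ if it is not the last child of that fan. Otherwise it gives $1$ to $[p_1(x),1]$.
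\item\label{R3} Suppose that $y$ immediately follows $x$ in a cyclic fan $[v,0]$, and that $x$ is right-marked but not left-marked in this fan. Then $[y,2]$ gives $2$ to $[v,0]$, unless $[y,2]$ is claimed and $0\in K(x)$.
\item\label{R4} A fan whose first child $x$ has $K(x)=\emptyset$ gives $2$ to $x$. A pendant fan $[v,0]$ gives a further $1$ to its child and, if $v$ is an inner vertex, gives $1$ to $[p_0(v),0]$.
\item\label{R5} A cyclic fan whose predecessor is claimed gives charge to its predecessor. It gives $2$ if it has a peak or is safe, and $1$ otherwise.
\end{enumerate}
In \ref{R3}, $x$ is the first child of $[y,2]$, by Lemma~\ref{fan}(a). In that fan, $x$ is not right-marked, and it is left-marked exactly when $0\in K(x)$. Thus the fans that give charge by \ref{R3} or \ref{R4} are not cyclic. Moreover, no fan gives by both rules or more than once by \ref{R3}.

\medskip\noindent\emph{Vertices.}
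If $|K(x)|=3$, then $x$ starts with $6$ and is a peak of three fans. If $|K(x)|=2$, then $x$ starts with $3$, is a peak of one fan, and gives $1$ by \ref{R2}. If $|K(x)|=1$, then $x$ starts with $0$ and gives nothing. If $K(x)=\emptyset$, then $x$ starts with $-3$. By Lemma~\ref{degree3}, it is either the first child of at least two fans or the child of a pendant fan, so it receives at least $3$ by \ref{R4}.

\medskip\noindent\emph{Fans that are not cyclic.}
A pendant fan is active and not delicate, and by Observation~\ref{claimed} it is not claimed. So it starts with $4$, and it gives at most $4$.

Any other non-cyclic fan $F$ starts with at least $2-\debit(F)\ge0$ and gives at most $2$. This suffices if $F$ is not claimed. If $F$ is claimed and its first child is left-marked, then $F$ gives nothing. If $F$ is claimed and its first child is not left-marked, then $F$ has a peak by Observations~\ref{claimed} and~\ref{firstpeak}, and it receives $2$ by \ref{R1}.

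\medskip\noindent\emph{Cyclic fans: expenses other than the debit.}
Let $F=[v,0]$ be cyclic, with children $x_1,\dots,x_t$, and let $e\in\{0,1,2\}$ be the amount that it gives by \ref{R5}. We show that $F$ collects at least $2+e$ from its credit and from transfers other than \ref{R5}. If $e>0$, then the predecessor $[x_1,2]$ is claimed. The definition of a claimed fan and Observation~\ref{claimed} then give
\begin{equation}\label{pred}
x_1\notin X_1\quad\text{and}\quad x_1\text{ has a $2$-child in }X_0.
\end{equation}

Suppose first that $F$ has a left-marked child, and let $x_j$ be the first one. By Observation~\ref{firstpeak}, $x_j$ is a peak, so it gives $2$ to $F$. If $j=1$, then $e=0$ by \eqref{pred}, and we are done. If $j>1$, then $x_{j-1}$ is right-marked but not left-marked, by Lemma~\ref{fan}(a). The fan $[x_j,2]$ is not claimed, since $x_j\in X_1$. So it gives $2$ to $F$ by \ref{R3}, for a total of $4\ge2+e$. Note that this case uses only the first peak and \ref{R3}.

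Otherwise $F$ is smooth. For each $j<t$, the fan $F$ receives $1$ by \ref{R2} if $K(x_j)=\{0,2\}$, and $2$ by \ref{R3} if $K(x_j)=\{2\}$. Its basic credit is at least $3-\nu(F)$ unless $F$ is blocked. If $F$ is blocked, then $\nu(F)=2$, and $F$ receives $1=3-\nu(F)$ by \ref{R4} from the pendant fan of its helper. Counting just $1$ for each $j<t$, we find that $F$ collects at least
\[
(t-1)+(3-\nu(F))=\begin{cases}3&\text{if $F$ is safe,}\\2&\text{otherwise.}\end{cases}
\]
This suffices if $e=0$. If $e>0$, then \ref{R5} shows that exactly one more unit is needed. If $K(x_j)=\{2\}$ for some $j<t$, then \ref{R3} supplies it. If not, then $x_1,\dots,x_{t-1}\in X_0$. By \eqref{smooth} and \eqref{pred}, $F$ is then redundant, and its credit supplies the extra unit.

\medskip\noindent\emph{Cyclic fans: the debit.}
It remains to pay the debit of a claimed cyclic fan $P=[u,2]$ with charge not yet counted. By Observations~\ref{claimed} and~\ref{firstpeak}, $P$ has a peak, so the previous step used only its first peak and \ref{R3}. If $P$ has a second peak, or receives $2$ by \ref{R5}, then we are done.

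We may therefore assume that $P$ has a unique peak $z$, and that its successor has no peak and is not safe. In particular, $P$ receives $1$ by \ref{R5}. The successor is smooth, by Observation~\ref{firstpeak}, and its first child is $u$. The left-marked children of $P$ are exactly the $2$-children of $u$ that lie in $X_0$. Since the successor is not safe,
\begin{equation}\label{allloose}
[y,0]\text{ is loose for every left-marked child $y$ of $P$.}
\end{equation}

Let $Z$ be a claimant of $P$. Then $Z$ has colour $1$, and its first needy child $x$ is a child of $P$. Either $Z$ is smooth, in which case $0\in K(x)$ and $2\notin K(x)$, or $Z$ is pendant and $K(x)=\emptyset$.

We claim that $x=z$. Suppose not. Then $x$ is not right-marked in $P$: in the smooth case it is left-marked in $P$ and is not a peak, and in the pendant case it is unmarked. Since $P$ is cyclic, $x$ is not its first child. By Lemma~\ref{fan}(a,b), $x$ is a $0$-child of a left-marked child $y$ of $P$. By \eqref{allloose}, $[y,0]$ is loose. It is not smooth, since $2\notin K(x)$. So $[y,0]$ is pendant and $K(x)=\emptyset$, which forces $Z$ to be pendant too. Now $x$ is the first child of both $[y,0]$ and $Z$, contrary to the definition of a pendant fan. This proves the claim.

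It follows that $Z=[p_1(z),1]$ is the only claimant of $P$, that $Z$ is smooth, and that $K(z)=\{0,1\}$. If $\nu(Z)=2$, then $Z$ is delicate, so $\debit(P)=1$, which is paid by \ref{R5}. If $\nu(Z)=1$, then $z$ is the last child of $Z$. By \ref{R2}, with colours shifted by $1$, the vertex $z$ gives $1$ to $[p_2(z),2]=P$. Together with the unit from \ref{R5}, this pays the debit of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Sum Lemma~\ref{savings} over the three cyclic shifts of the colours and apply Lemma~\ref{discharging}. This gives
\[
21\gamma\le7N-S\le9n-12,
\]
so $\gamma\le(3n-4)/7$.
\end{proof}

\section{Connected Domination in Surface Triangulations}\label{surfaces}

A \defin{surface triangulation} is a simple graph embedded in a closed connected surface so that every face is a disc bounded by a $3$-cycle. Planar bounds carry over to this setting by the following lemma.

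\begin{lem}[Bose et al.\ \cite{BDHMO}]\label{transfer}
Let $\alpha,\beta>0$ be constants such that all triangulations with $n\ge3$ vertices have connected dominating sets of size at most $\alpha n+\beta$. Then all $n$-vertex surface triangulations of Euler genus $g$, with $1\le g<n$, have connected dominating sets of size at most $\alpha n+O(\sqrt{gn})$.
\end{lem}

\begin{cor}
Every $n$-vertex surface triangulation of Euler genus $g$ has a connected dominating set of size at most $3n/7+O(\sqrt{gn})$.
\end{cor}
\begin{proof}
The case $n=3$ is trivial. For $g=0$, use Theorem~\ref{main}. For $1\le g<n$, apply Lemma~\ref{transfer} with $\alpha=3/7$ and $\beta=1$. For $g\ge n$, take all vertices.
\end{proof}

\section{Applications in Graph Drawing}\label{drawing}

The two corollaries below use reductions from \cite{BDHMO}. Each improves a bound of $11n/21$ proved there.

\subsection{One-Bend Free Sets}

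A set $L$ of vertices in a planar graph $G$ is \defin{one-bend free} if, for any set $P$ of $|L|$ points in the plane, $G$ has a crossing-free drawing with at most one bend per edge that maps $L$ onto $P$. Bose et al.\ \cite{BDHMO} proved that the leaves of any spanning tree of a planar graph form a one-bend free set.

\begin{cor}
Every planar graph with $n\ge4$ vertices has a one-bend free set of size at least $(4n+4)/7$.
\end{cor}
\begin{proof}
Add edges to obtain a triangulation, and take the leaves of the spanning tree given by Theorem~\ref{main}. This set remains one-bend free when the added edges are removed.
\end{proof}

\subsection{Induced Outerplane Subgraphs}

A plane graph is \defin{outerplane} if each of its vertices is incident to the outer face. Angelini, Evans, Frati and Gudmundsson \cite{AEFG} studied large induced outerplane subgraphs because they yield simultaneous embeddings with fixed edges and without mapping.

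\begin{cor}
Every plane graph $G$ with $n\ge4$ vertices has an induced subgraph on at least $(4n+4)/7$ vertices that is outerplane in the inherited embedding.
\end{cor}
\begin{proof}
Add edges to $G$ to obtain a triangulation $G^+$, and let $Y$ be the set given by Theorem~\ref{main}. Since $Y$ is connected in $G^+$ and contains an outer vertex, it lies in the outer face of $G^+-Y$. Every vertex of $G^+-Y$ has a neighbour in $Y$ and is therefore incident to that face. So $G^+-Y$ is outerplane, and so is its spanning subgraph $G-Y$.
\end{proof}

\section{Conclusions}\label{conclusions}

We have lowered the upper bound for connected domination in triangulations from $10n/21$ to $(3n-4)/7$. Two questions remain open.

\begin{enumerate}
\item Does every $n$-vertex triangulation have a connected dominating set of size $7n/18+O(1)$, as proposed in \cite{EMY}? The optimal constant is now known to lie in $[7/18,\,3/7]$.

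\item Can the constant be lowered to $2/5$? Going below $2/5$ would have a further consequence, as noted in \cite{DF}. Every $m$-vertex outerplanar graph has an induced forest on at least $2m/3$ vertices \cite{Hosono}. A smaller constant would therefore improve Borodin's lower bound of $2n/5$ for the largest induced forest in a planar graph \cite{Borodin}.
\end{enumerate}

\end{document}
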